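\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={16cm,22cm},centering]{geometry}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\renewcommand{\k}{\kappa}
\renewcommand{\l}{\lambda}
\renewcommand{\o}{\omega}
\newcommand{\es}{\varnothing}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\sd}{\,\triangle\,}
\newcommand{\cat}{{}^\frown}
\newcommand{\Sii}{{\Sigma_1^1}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ISO}{\operatorname{ISO}}
\newcommand{\dlo}{\operatorname{DLO}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}

\swapnumbers
\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}
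\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{A Parity Coloring and $\Sii$-complete Isomorphism Relations on the Generalized Baire Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyttinen and Kulikov proved that isomorphism of the models of size $\k$ of the stable theory
$T_{\o+\o}$ is $\Sii$-complete if $V=L$, and that it can be forced not to be.
We give short, self-contained proofs of both statements.

The main simplification is a parity coloring of a single fixed tree, for which the required
isomorphisms are given by a formula. It also removes the cardinal arithmetic assumption from the
first statement. For the second, adding Cohen subsets of $\k$ is enough.
\end{abstract}

Key words: generalized Baire space, Borel reducibility, colored trees.

MSC: 03E15, 03C45, 03E35, 03E45.

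\section*{Introduction}

Friedman, Hyttinen and Kulikov \cite{FHK} compared Shelah's classification of first-order theories
with the Borel reducibility of their isomorphism relations on models of an uncountable size
$\k=\k^{<\k}$. A test case for this comparison is the theory $T_{\o+\o}$ of $\o+\o$ refining
equivalence relations. It is stable, NDOP and NOTOP, and yet ZFC does not decide whether its
isomorphism relation has the greatest possible complexity:

\begin{Thm*}[\cite{HK15}]
Let $\k=\k^{<\k}=\l^+$.
\begin{enumerate}
\item If $V=L$ and $\l^\o=\l$, then $\ISO(\k,T_{\o+\o})$ is $\Sii$-complete.
\item If $\l^{<\l}=\l$ and $2^\k=\k^+$, then some $<\k$-closed $\k^+$-c.c.\ forcing forces that
$\ISO(\k,\dlo)$ is not Borel reducible to $\ISO(\k,T_{\o+\o})$. The latter is then neither
$S_\k$-complete nor $\Sii$-complete.
\end{enumerate}
\end{Thm*}

We prove this theorem without the assumptions $\l^\o=\l$ and $2^\k=\k^+$. We also reprove the two
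other completeness results in $L$ from \cite{HK15}, which concern the non-stationary ideal and dense
linear orders.

The longest step in \cite{HK15} reduces equality modulo the non-stationary ideal to isomorphism of
colored trees. The trees there consist of sequences of quintuples and are assembled from an
enumeration of all small colored trees. Isomorphisms between them are built by a back-and-forth
construction of length $\k$ with nine induction hypotheses. The later versions known to us
\cite{HM,Mor22,Mor23,FM} are variations of this construction. Our replacement is
Lemma~\ref{lem:parity}. Each node carries finitely many bounded subsets of $\k$, and the color of a
branch is a parity. A non-stationary set is cut into bounded pieces along a club, and one piece is
added at each level. This defines the isomorphism outright, and no small trees have to be counted.

Section~1 streamlines known arguments. It combines the condensation argument of \cite{FHK,HK15}
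with the use of $\diamondsuit$, due to Hyttinen, Kulikov and Moreno \cite{HKM}, to get by with two
colors. Fernandes, Moreno and Rinot \cite{FMR} isolated the underlying reflection principle.

In \cite{HK15}, part 2 is deduced from an iterated forcing that kills Borel* codes \cite{HK12}, a
theorem on Ehrenfeucht--Fra\"iss\'e games \cite{HS,Hyt}, and a translation between the two kinds of
games. Our proof is direct and needs neither Borel* sets nor the iteration. It borrows from
\cite{HK12} the idea of a generic tree that has no cofinal branch but accommodates long plays, and it
includes a short proof of the case of the game theorem that we need.

\section{Two Complete Equivalence Relations in $L$}

\begin{Def}
Throughout, $\k$ is uncountable and $\k^{<\k}=\k$. A basic open subset of $\k^\k$ is obtained by
fixing an initial segment. The \emph{Borel} sets are generated from these by complements and unions
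of length $\k$, and the \emph{$\Sii$} sets are the projections of closed sets. Subsets of $\k$, and
structures with domain $\k$ in a countable relational vocabulary, are coded in $2^\k$ as usual. The
length of a sequence $t$ is $\lh t$, and $S^\k_\mu=\{\a<\k\mid\cf\a=\mu\}$.
\end{Def}

\begin{Def}
$\ISO(\k,T)$ is isomorphism on the models of $T$ with domain $\k$, and $\dlo$ is the theory of dense
linear orders without end points. $S_\k$ is the class of isomorphism relations on Borel classes of
structures with domain $\k$. An equivalence relation in a class $\Gamma$ is
\emph{$\Gamma$-complete} if every equivalence relation in $\Gamma$ is Borel reducible to it.
For stationary $S\subseteq\k$ and $2\le\theta\le\k$, two functions $x,y\in\theta^\k$ are
$E^\theta_S$-equivalent if $\{\a\in S\mid x(\a)\ne y(\a)\}$ is non-stationary. For $S=S^\k_\mu$ this
says that they agree on a $\mu$-club.
\end{Def}

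We prove the following.
\begin{itemize}
\item ($V=L$) Every $E^\theta_S$ is $\Sii$-complete (Theorem~\ref{thm:NS}).
\item ($V=L$, $\k=\l^+$, $\l$ regular) $\ISO(\k,\dlo)$ is $\Sii$-complete (Theorem~\ref{thm:DLO}).
\item ($V=L$) $\ISO(\k,T_{\o+\o})$ is $\Sii$-complete (Theorem~\ref{thm:main}).
\item ($\k=\l^+$, $\l^{<\l}=\l$) After adding $\k^+$ Cohen subsets of $\k$, $\ISO(\k,\dlo)$ is not
Borel reducible to $\ISO(\k,T_{\o+\o})$ (Theorem~\ref{thm:cohen}).
\end{itemize}
All these relations are $\Sii$, the witness being a club or an isomorphism, so only the claims about
reductions need proof.

For the rest of this section assume $V=L$, and fix a stationary $S\subseteq\k$. By Jensen's theorem
\cite{Jen} there is a diamond sequence $\vec d=\langle d_\a\mid\a\in S\rangle$: for every
$x\in\k^\k$ the set $\{\a\in S\mid x\rest\a=d_\a\}$ is stationary. Say that $L_\b$ is
\emph{good for $\a$} if it is a model of ZFC without the power set axiom, contains $\a$ and
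$\vec d\rest\a$, and satisfies
\begin{center}
``$\a$ is regular and uncountable, and $\vec d\rest\a$ is a diamond sequence on $\a$''.
\end{center}
Let $N_\a$ be the union of all levels that are good for $\a$.

Suppose $z\subseteq L_{\k^+}$ is finite and contains $\k$ and $\vec d$. Let $H_\a$ be the Skolem hull
of $\a\cup z$ in $L_{\k^+}$. Then $D_z=\{\a<\k\mid H_\a\cap\k=\a\}$ is a club. For $\a\in D_z$,
condensation says that the transitive collapse $\pi$ maps $H_\a$ onto some $L_\b$. It sends $\k$ to
$\a$, and each $u\in z$ with $u\subseteq L_\k$ to $u\cap L_\a$. In particular
$\pi(\vec d)=\vec d\rest\a$, and $\pi(x)=x\rest\a$ for $x\in z\cap\k^\k$.

\begin{Lemma}[$V=L$]\label{lem:L}
If $\a\in D_z$, then $\pi[H_\a]\subseteq N_\a$. If $x\in z\cap\k^\k$ and $\a$ is the least element of
$D_z\cap S$ with $d_\a=x\rest\a$, then $\pi[H_\a]=N_\a$.
\end{Lemma}
\begin{proof}
By elementarity $L_\b=\pi[H_\a]$ is good for $\a$, which gives the first statement. For the second,
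suppose that $L_\g$ is good for $\a$ and $\g>\b$. Then $L_\b\in L_\g$, so $L_\g$ contains the set
\[
\{\delta<\a\mid\text{the Skolem hull of $\delta\cup\pi[z]$ in $L_\b$ meets $\a$ exactly in $\delta$}\}.
\]
This set is $D_z\cap\a$. It is a club in $\a$, since $\a$ is regular and uncountable in $L_\g$.
Applying the diamond property in $L_\g$ to $x\rest\a$, we find $\delta\in D_z\cap S\cap\a$ with
$d_\delta=x\rest\delta$. This contradicts the minimality of $\a$.
\end{proof}

\begin{Thm}[$V=L$]\label{thm:NS}
For every $\Sii$ equivalence relation $E$ there is a continuous map $x\mapsto A_x\subseteq S$ such
that $xEy$ if and only if $A_x\sd A_y$ is non-stationary. Hence $E^\theta_S$ is $\Sii$-complete for
$2\le\theta\le\k$.
\end{Thm}
\begin{proof}
After adding the diagonal, $E$ is an equivalence relation on all of $\k^\k$. Fix
$T\subseteq(\k^{<\k})^3$ such that
\[
xEy\iff\exists w\in\k^\k\ \forall i<\k\ (x\rest i,y\rest i,w\rest i)\in T.
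\]
Call $p,q\in N_\a\cap\a^\a$ \emph{linked} if for some $w\in N_\a\cap\a^\a$ we have
$(p\rest i,q\rest i,w\rest i)\in T$ for all $i<\a$. Let $\approx_\a$ be the equivalence relation on
$\k^\a$ generated by the linked pairs, and put
\[
A_x=\{\a\in S\mid x\rest\a\approx_\a d_\a\}.
\]
Whether $\a\in A_x$ depends only on $x\rest\a$, so the map is continuous.

Suppose $w$ witnesses $xEy$, and let $z=\{\k,\vec d,x,y,w\}$. By Lemma~\ref{lem:L}, $x\rest\a$ and
$y\rest\a$ are linked for all $\a\in D_z$. So $A_x\sd A_y$ is disjoint from the club $D_z$.

Suppose $xEy$ fails, and let $C$ be any club. Put $z=\{\k,\vec d,T,x,y,C\}$, and let $\a$ be least in
$D_z\cap S$ with $d_\a=x\rest\a$. Then $\a\in A_x$. Also $\a\in C$, because $C\cap\a$ is unbounded in
$\a$. By Lemma~\ref{lem:L}, $N_\a$ is the collapse of $H_\a$. Proper initial segments of members of
$N_\a\cap\a^\a$ therefore lie in $L_\a$, and being linked is exactly the relation that $N_\a$ defines
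from $\pi(T)=T\cap L_\a$. By elementarity this is already an equivalence relation, and it does not
relate $x\rest\a$ to $y\rest\a$. Hence $\a\notin A_y$, and $A_x\sd A_y$ meets $C$.
\end{proof}

With two colors, dense linear orders can be handled by the classical coding of a stationary set,
which goes back to Conway and is also used in \cite{HT,FHK,HK15}.

\begin{Thm}[$V=L$]\label{thm:DLO}
If $\k=\l^+$ and $\l$ is regular, then $\ISO(\k,\dlo)$ is $\Sii$-complete. The reduction can be
chosen so that its values are $\k$-like: their proper initial segments have size $<\k$.
\end{Thm}
\begin{proof}
Let $\eta$ be the saturated dense order of size $\l$. Up to isomorphism it is the only order of size
$\l$ with a point between any two sets $X<Y$ of size $<\l$, possibly empty. For
$A\subseteq S^\k_\l$ put $\Phi_A=\sum_{\a<\k}\tau_\a$, where $\tau_\a=1+\eta$ if $\a\in A$ and
$\tau_\a=\eta$ otherwise. This is a $\k$-like model of $\dlo$. Giving $\tau_\a$ the domain
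$[\l\cdot\a,\l\cdot(\a+1))$ makes $A\mapsto\Phi_A$ continuous.

For $\g\le\delta<\k$ we have $\sum_{\g\le\a\le\delta}\tau_\a\cong\tau_\g$. To see this, delete the
least point if there is one, and check saturation. Given $X<Y$, take the least $\a\ge\g$ such that
$X$ lies in the summands of index at most $\a$. If $X$ misses $\tau_\a$, then $\a=\g$ or $\a$ is a
limit of cofinality $<\l$, so the summand is just $\eta$. In every case the copy of $\eta$ in
$\tau_\a$ has a point between $X$ and $Y$.

If $A\sd B$ is non-stationary, choose a continuous increasing sequence $(\g_i)_{i<\k}$ outside
$A\sd B$ such that $\g_0=0$ and each $\g_{i+1}$ is a successor. The sums over $[\g_i,\g_{i+1})$ in
$\Phi_A$ and $\Phi_B$ are then isomorphic, so $\Phi_A\cong\Phi_B$. Conversely, an isomorphism matches
the two initial segments $\sum_{\a<\g}\tau_\a$ for club many $\g$. The remainder of $\Phi_A$ has a
least point exactly when $\g\in A$, so $A$ and $B$ agree on this club. Now apply
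Theorem~\ref{thm:NS} with $S=S^\k_\l$.
\end{proof}

\section{Isomorphism of Models of $T_{\o+\o}$}

We return to ZFC. We first reduce equality modulo the non-stationary ideal to isomorphism of colored
trees, and then turn the trees into models. The forcing argument comes last.

\begin{Def}
Let $\Lambda$ be the set of pairs $(\ell,a)$ where $\ell<\k$ and $a$ is a bounded subset of $\k$.
Thus $|\Lambda|=|\Lambda^\o|=\k$. For $x=\langle(\ell_n,a_n)\mid n<\o\rangle\in\Lambda^\o$ put
$\delta(x)=\sup_n\ell_n$. For $A\subseteq\k$ let
\[
c_A(x)=
\begin{cases}
1&\text{if the number of terms of $A,a_0,a_1,\dots$ containing $\delta(x)$ is finite and odd,}\\
0&\text{otherwise.}
\end{cases}
\]
Let $J_A$ be the tree $(\Lambda^{\le\o},\subseteq)$ with its top level colored by $c_A$.
\end{Def}

\begin{Lemma}\label{lem:parity}
For $A,B\subseteq S^\k_\o$, we have $J_A\cong J_B$ if and only if $A\sd B$ is non-stationary.
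\end{Lemma}
\begin{proof}
Put $D=A\sd B$, and suppose $C$ is a club disjoint from $D$. Given a node
$x=\langle(\ell_n,a_n)\rangle_n$, let $\g_0=0$ and let $\g_{n+1}$ be the least element of $C$ greater
than $\ell_0,\dots,\ell_n$. Define
\[
F(x)=\big\langle\big(\ell_n,\ a_n\sd(D\cap[\g_n,\g_{n+1}))\big)\big\rangle_n .
\]
The map $F$ commutes with taking initial segments. It leaves the $\ell_n$ unchanged, so it is its own
inverse. Hence it is an automorphism of the tree.

Let $x\in\Lambda^\o$ and $\delta=\delta(x)=\delta(F(x))$. If $\delta\notin D$, then passing from
$(A,x)$ to $(B,F(x))$ changes the membership of $\delta$ in none of the terms. Suppose
$\delta\in D$. As $\delta\le\sup_n\g_n\in C$, we have $\delta<\sup_n\g_n$, so $\delta$ lies in exactly
one interval $[\g_n,\g_{n+1})$. The membership of $\delta$ then changes in exactly two terms, $A$ and
$a_n$. In both cases $c_B(F(x))=c_A(x)$.

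Conversely, suppose that $D$ is stationary and $F$ is any automorphism of the tree. Take
$\mathcal N\prec H(\k^+)$ with $\k,\Lambda,F\in\mathcal N$ and $\a=\mathcal N\cap\k\in D$. Let
$(\a_n)_{n<\o}$ be cofinal in $\a$. Starting from $s_0=\es$, define finite nodes
$s_n\in\mathcal N$ by
\[
s_{n+1}=F^{-1}\big(F(s_n\cat(\a_n,\es))\cat(\a_n,\es)\big),
\]
and let $x=\bigcup_n s_n$. Both $x$ and $F(x)$ have every $(\a_n,\es)$ as an entry. All their entries
$(\ell,a)$ belong to $\mathcal N$, so $\ell<\a$ and $a\subseteq\a$. Hence
$\delta(x)=\delta(F(x))=\a$, and $c_A(x)$ and $c_B(F(x))$ are the truth values of $\a\in A$ and
$\a\in B$. These differ, so $F$ does not preserve colors.
\end{proof}

\begin{Def}
$T_{\o+\o}$ is the theory of $(\o^{\o+\o},E_\nu)_{\nu<\o+\o}$, where $E_\nu$ is agreement on the first
$\nu$ coordinates. It is axiomatized as follows: the $E_\nu$ are equivalence relations, $E_0$ has
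one class, later relations refine earlier ones, and each $E_\nu$-class splits into infinitely many
$E_{\nu+1}$-classes. These axioms are complete, since their reducts to finite vocabularies are
$\aleph_0$-categorical.
\end{Def}

\begin{Thm}[$V=L$]\label{thm:main}
$\ISO(\k,T_{\o+\o})$ is $\Sii$-complete.
\end{Thm}
\begin{proof}
Equip $\k^\o$ and $\{y\in\k^\o\mid y(0)<\o\}$ with the relations $E_n$ of agreement on the first $n$
coordinates, and let $Y_0$ and $Y_1$ be copies of these two structures with domain $\k$. They have
different numbers of $E_1$-classes, so $Y_0\not\cong Y_1$. For $A\subseteq S^\k_\o$ define
$M_A\models T_{\o+\o}$ on $\Lambda^\o\times\k$ by
\begin{align*}
(x,u)\,E_n\,(x',u')&\iff x\rest n=x'\rest n,\\
(x,u)\,E_{\o+n}\,(x',u')&\iff x=x'\text{ and }Y_{c_A(x)}\models uE_nu'.
\end{align*}
The domain is a fixed set of size $\k$, and each atomic fact depends on at most one bit of $A$. So
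$A\mapsto M_A$ is continuous.

An isomorphism $F\colon J_A\to J_B$ gives the isomorphism $(x,u)\mapsto(F(x),u)$ from $M_A$ to $M_B$.
Conversely, an isomorphism $M_A\to M_B$ permutes the $E_\o$-classes $\{x\}\times\k$ and respects each
$E_n$, so it induces an automorphism of $\Lambda^{\le\o}$. This automorphism preserves colors because
$Y_0\not\cong Y_1$. Now apply Lemma~\ref{lem:parity} and Theorem~\ref{thm:NS} with $S=S^\k_\o$.
\end{proof}

From now on $\k=\l^+$, $\l^{<\l}=\l$, and $\rho$ is the ordinal $\l\cdot\o^2<\k$. The case $\l=\o$
is included. We will use a tree $Q$ of height $\k$. Two linear orders detect whether $Q$ has a
$\k$-branch, while models of $T_{\o+\o}$ cannot tell a $\k$-branch from a rich supply of chains of
length $<\rho$.

The first lemma adapts a familiar device, the inverse system of vector spaces on the levels of a
tree; compare \cite{STV}.

\begin{Lemma}\label{lem:orders}
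Let $Q\subseteq\k^{<\k}$ be a tree of height $\k$. There are $K_0,K_1\models\dlo$ of size $\k$ such
that, in any forcing extension with no new $<\k$-sequences of ordinals, $K_0\cong K_1$ if and only if
$Q$ has a $\k$-branch.
\end{Lemma}
\begin{proof}
Sets of sequences are ordered lexicographically, with proper initial segments first. We use the
following observation.
\begin{itemize}
\item[$(*)$] Suppose a linear order $I$ has no increasing $\k$-sequence, and $(z_i)_{i<\k}$ is
increasing in $I^{<\k}$. Then for each $\b<\k$ the restrictions $z_i\rest\b$ are eventually equal to
a fixed sequence of length $\b$.
\end{itemize}
This follows by induction on $\b$. Once $z_i\rest\b$ is constant, $z_i(\b)$ is defined for all but at
most one $i$ and is non-decreasing. At limits use the regularity of $\k$. By $(*)$ for $I=\Q$ and
$\b=\l$, the order $\Q^\l$ has no increasing $\k$-sequence.

The $\Q$-vector space $\Q^\l$ has dimension $2^\l=\k$. Choose linearly independent vectors $v_t$ in
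it, for $t\in Q$, and put $\hat t=\langle v_{t\restriction\b}\mid\b\le\lh t\rangle$. For $e<2$ let
$I_e\subseteq(\Q^\l)^{<\k}$ consist of the finite sums $\sum_jq_j\hat t_j$, where the $t_j\in Q$ have
a common length, $q_j\in\Q$ and $\sum_jq_j=e$. Obtain $K_e$ by replacing each point of $I_e$ by a
copy of $\Q$.

If $w$ is a $\k$-branch, then adding $\widehat{w\rest\a}$ to the elements of length $\a+1$, for every
$\a$, is an order isomorphism $I_0\to I_1$. So $K_0\cong K_1$.

Conversely, suppose $K_0\cong K_1$. The zero sequences form an increasing $\k$-sequence in $I_0$, so
$I_1$ has an increasing $\k$-sequence too. By $(*)$ there is $z\in(\Q^\l)^\k$ with
$z\rest(\a+1)\in I_1$ for all $\a$. Let $u_\a$ be the set of those $t$ for which $v_t$ has a non-zero
coefficient in $z(\a)$. This is a finite non-empty subset of level $\a$, and
$u_\a\subseteq\{t\rest\a\mid t\in u_\b\}$ for $\a<\b$. Thus $|u_\a|$ is non-decreasing, hence
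eventually constant. From then on restriction is a bijection $u_\b\to u_\a$, which gives a
$\k$-branch.
\end{proof}

The next lemma says that a winning strategy in the Ehrenfeucht--Fra\"iss\'e game of length $\rho$
yields an isomorphism. The level-by-level method is that of \cite{HT} and \cite[Theorem 4.4]{HS};
see also \cite{Hyt}.

\begin{Lemma}\label{lem:game}
Let $M$ and $N$ be trees of height $\o+\o+1$ with domain $\k$. Suppose that for $p\in\k^{<\rho}$ we
have level-preserving partial isomorphisms $h_p$ from $M$ to $N$, each of size $<\k$, such that
\begin{enumerate}
\item[(i)] $h_p\subseteq h_q$ if $p\subseteq q$, and $h_p=\bigcup_{i<\lh p}h_{p\restriction i}$ if
$\lh p$ is a limit;
\item[(ii)] $\xi\subseteq\dom h_{p\cat\xi}\cap\ran h_{p\cat\xi}$ for all $\xi<\k$.
\end{enumerate}
Then $M\cong N$.
\end{Lemma}
\begin{proof}
\textbf{Claim.} For each $p$ there is a permutation $\pi_p$ of $\k$ such that every pair
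$(a,\pi_p(a))$ belongs to some $h_q$ with $q\supseteq p$ and $\lh q\le\lh p+\l\cdot2$.

For each limit $\g<\k$ fix an increasing sequence $e_\g$ cofinal in $\g$, of length $\cf\g\le\l$.
Since $\l^{<\l}=\l$, for every $p$ there is a club $C_p$ of limit ordinals $\g$ such that
$h_{p\cat s}\subseteq\g\times\g$ whenever $\b<\g$ and $s\in\b^{<\l}$. By (i) and (ii),
$h_{p\cat e_\g}$ is a permutation of $\g$ for every $\g\in C_p$. Choose a continuous increasing
sequence $(\g_i)_{i<\k}$ in $C_p$ with $\g_{i+1}\in C_{p\cat e_{\g_i}}$. Then
$h_{p\cat e_{\g_i}\cat e_{\g_{i+1}}}$ permutes both $\g_i$ and $\g_{i+1}$. Let $\pi_p$ agree with this
map on $[\g_i,\g_{i+1})$, and with $h_{p\cat e_{\g_0}}$ on $\g_0$. This proves the claim.

We define an isomorphism $g$ level by level. To each node $a$ on level $\nu$ we also attach a
sequence $p_a$ of length at most $\l\cdot2\cdot(\nu+1)<\rho$, so that $h_{p_a}(a)=g(a)$ and
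$p_b\subseteq p_a$ for all $b$ below $a$. Suppose $g$ is an isomorphism on the levels below $\nu$.
Let $B$ be a chain in $M$ with one node on each of these levels, and put $p=\bigcup_{b\in B}p_b$.
Every $h_q$ with $q\supseteq p$ extends $g\rest B$. So $\pi_p$ maps the nodes of level $\nu$ above
$B$ bijectively onto the nodes of level $\nu$ above $g[B]$. For these nodes $a$ put $g(a)=\pi_p(a)$,
and let $p_a$ be a sequence $q$ given by the claim. Doing this for every $B$ extends $g$ to an
isomorphism on the levels up to and including $\nu$.
\end{proof}

The tree $Q$ will be the tree of attempts to defeat a generic diamond sequence.

\begin{Def}\label{def:P}
Let $\P$ consist of the sequences $d=\langle d_\g\mid\g<\lh d\rangle$ with $0<\lh d<\k$ and
$d_\g\in\k^\g$, ordered by extension. For $d\in\P$, and also for generic $d$ of length $\k$, let
\[
Q_d=\{t\in\k^{<\lh d}\mid t\rest\g\ne d_\g\text{ for every limit }\g\le\lh t\}.
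\]
\end{Def}

Suppose $d\in\P$, $t\in Q_d$, and $\xi$ occurs in no $d_\g$. Extend $t\cat\xi$ to any $t'$ of length
$\lh d$, and append to $d$ any term $u\ne t'$. Then $t'\in Q_{d\cat u}$. It follows that the pairs
$(d,t)$ with $t\in Q_d$ and $\lh d=\lh t+1$ are dense in $\P*\dot Q_d$. This dense set has size $\k$.
It is $<\k$-closed: at a limit take unions, and let the next term of $d$ differ from $t$. So if $d$ is
$\P$-generic, then forcing with $Q_d$ over $V[d]$ adds a $\k$-branch and no new $<\k$-sequences.

For $R\subseteq\k^{<\k}$ let $\rk(t)$ be the order type of $\{r\in R\mid r\subseteq t\}$.

\begin{Lemma}\label{lem:R}
There is a $<\k$-closed forcing $\R$ of size $\k$ that adds a $\P$-generic $d$ and a set
$R\subseteq Q_d$ such that in $V[d,R]$:
\begin{enumerate}
\item[(a)] the union of every chain in $R$ belongs to $Q_d$;
\item[(b)] if $t\in Q_d$, $\rk(t)<\rho$, and $O\in V[d]$ is dense and open in $Q_d$, then some
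$r\in R\cap O$ properly extends $t$ and has $\rk(r)=\rk(t)+1$;
\item[(c)] $Q_d$ has no $\k$-branch.
\end{enumerate}
\end{Lemma}
\begin{proof}
A condition is a pair $(d,R)$ such that $d\in\P$, $R\subseteq Q_d$, $|R|<\k$, $\rk(r)<\rho$ for all
$r\in R$, and (a) holds. Put $(d',R')\le(d,R)$ if $d'\supseteq d$ and $R'\cap\k^{<\lh d}=R$.

Let $d$ and $R$ be the unions of a strictly decreasing sequence of conditions of limit length $<\k$,
and let $\a=\lh d$. A chain in $R$ whose union is shorter than $\a$ lies in a single condition.
Therefore:
\begin{itemize}
\item[$(\dagger)$] $(d\cat u,R)$ is a lower bound whenever $u\in\k^\a$ is not the union of a chain in
$R$.
\end{itemize}
Such a $u$ exists: take one containing an ordinal that occurs in no member of $R$. So $\R$ is
$<\k$-closed. Since $(d',R)\le(d,R)$ whenever $d'\supseteq d$, the generic $d$ is $\P$-generic. A chain
in the generic $R$ has order type at most $\rho$, so it lies in a single condition. This gives (a).

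For (b), let $(d,R)$ be a condition with $t\in Q_d$ and $\rk(t)<\rho$, where $d$ forces the $\P$-name
$\dot O$ to be dense and open. Choose $\xi$ occurring neither in $d$ nor in $R$. By the remark after
Definition~\ref{def:P} there are $d'\supseteq d$ and $r\in Q_{d'}$ with $r\supseteq t\cat\xi$ and
$\lh r\ge\lh d$. Extending both, we may assume $d'\Vdash r\in\dot O$. Every member of $R$ below $r$ is
contained in $t$. Hence $(d',R\cup\{r\})$ is a condition below $(d,R)$ in which $\rk(r)=\rk(t)+1$.
Now (b) follows by density.

For (c), suppose a condition forces that $\dot w$ is a $\k$-branch. At most $|\rho|$ initial segments
of $\dot w$ lie in $R$, so we may assume the condition forces them all to be shorter than some fixed
$\b<\k$. Below it choose a strictly decreasing sequence $(d^n,R^n)_{n<\o}$ such that $\lh d^0>\b$ and
$(d^{n+1},R^{n+1})$ decides $\dot w\rest\lh d^n$. Let $u$ be the union of the decided values. Its
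initial segments in $\bigcup_nR^n$ are shorter than $\b$, so $u$ is not the union of a chain from this
set. By $(\dagger)$ there is a lower bound with $d_{\lh u}=u$. It forces both $u\subseteq\dot w$ and
$u\notin Q_d$, a contradiction.
\end{proof}

Let $\Add(\k,\k^+)$ be the forcing that adds $\k^+$ Cohen subsets of $\k$. It is $<\k$-closed,
$\k^+$-c.c.\ and weakly homogeneous. We need two standard facts about a $<\k$-closed forcing
$\mathbb S$.
\begin{itemize}
\item $\mathbb S$ adds no isomorphism between non-isomorphic structures of size $\k$. Indeed, a
decreasing $\k$-sequence of conditions deciding such an isomorphism would produce one in the ground
model.
\item If $|\mathbb S|=\k$, then $\mathbb S\times\Add(\k,1)$ is equivalent to $\Add(\k,1)$; see
\cite[Section 14]{Cum}. Indeed, refining maximal antichains $\k$ times gives a dense copy of the
successor levels of $\k^{<\k}$.
\end{itemize}

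\begin{Thm}\label{thm:cohen}
Suppose $\k^{<\k}=\k=\l^+$ and $\l^{<\l}=\l$. Then $\Add(\k,\k^+)$ forces that $\ISO(\k,\dlo)$ is not
Borel reducible to $\ISO(\k,T_{\o+\o})$. In particular the latter is neither $S_\k$-complete nor
$\Sii$-complete in the extension.
\end{Thm}
\begin{proof}
Suppose $F$ is a Borel reduction in some generic extension. It is determined by Borel codes for the
$\k$ sets $\{x\mid F(x)(i)=1\}$, and the evaluation of these codes is absolute. By the chain
condition the codes lie in the extension by an initial segment of the product. Taking that model as
the ground model, we may assume they lie in $V$. By homogeneity, $F$ is a reduction in every
$\Add(\k,\k^+)$-extension of $V$.

It follows that $F$ is a reduction in every extension $V'$ of $V$ by a $<\k$-closed forcing of size
$\k$. By the second fact above, an $\Add(\k,\k^+)$-extension of $V'$ is also one of $V$. By the first,
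it has no new isomorphism relationships among structures of size $\k$ from $V'$.

Let $(d,R)$ be $\R$-generic. In $V[d]$ take $K_0$ and $K_1$ from Lemma~\ref{lem:orders} for $Q_d$,
with domain $\k$. To a model of $T_{\o+\o}$ associate the tree whose level $\nu\le\o+\o$ consists of
its $E_\nu$-classes, where $E_{\o+\o}$ is equality. Two models are isomorphic if and only if their
trees are. Let $M,N\in V[d]$ be copies with domain $\k$ of the trees of $F(K_0)$ and $F(K_1)$.

Forcing with $Q_d$ over $V[d]$ adds a $\k$-branch, and so makes $K_0\cong K_1$. The resulting model is
a $\P*\dot Q_d$-extension of $V$, so $F$ is a reduction there. Thus there is a $Q_d$-name
$\dot h\in V[d]$ for an isomorphism $M\to N$. For $\xi<\k$ let $O_\xi\in V[d]$ be the dense open set of
nodes of $Q_d$ that decide $\dot h\rest\xi$ and $\dot h^{-1}\rest\xi$.

In $V[d,R]$ define $t_p\in Q_d$ and $h_p$ by recursion on $p\in\k^{<\rho}$, with $\rk(t_p)\le\lh p+1$.
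Start with $t_\es=h_\es=\es$. Given $t_p$, use Lemma~\ref{lem:R}(b) to choose an extension
$t_{p\cat\xi}\in R\cap O_\xi$ whose rank is one larger, and put
\[
h_{p\cat\xi}=h_p\cup\{(a,b)\mid\min(a,b)<\xi\text{ and }t_{p\cat\xi}\Vdash\dot h(a)=b\}.
\]
At limits take unions. Then $t_p\in Q_d$ by Lemma~\ref{lem:R}(a), and its proper predecessors in $R$
have order type at most $\lh p$, so the rank bound persists. Since $t_p$ forces $h_p\subseteq\dot h$,
each $h_p$ is a level-preserving partial isomorphism.

By Lemma~\ref{lem:game}, $M\cong N$ in $V[d,R]$, and so $F(K_0)\cong F(K_1)$. But $K_0\not\cong K_1$
there, by Lemmas~\ref{lem:orders} and~\ref{lem:R}(c). This contradicts the fact that $F$ is a
reduction in $V[d,R]$.
\end{proof}

\end{document}
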